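\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\co}{\mathbb{C}}
\newcommand{\fw}{\mathcal{F}_W^p}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\rea}{{\rm Re}\,}
\newcommand{\db}{\bar\partial}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\sloppy
\title[Fock-type spaces of arbitrary growth]
{Backward shift and nearly invariant subspaces \\ in Fock-type spaces of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

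\begin{abstract}
We prove that the backward shift is unicellular on every Fock-type space $\fw$,
$0<p<\infty$, in which the polynomials are dense. Aleman, Baranov, Belov and
Hedenmalm obtained this for spaces of finite order and for radial weights.
For $p\ge1$ we determine exactly which radial spaces have totally ordered nearly
invariant subspaces. We also show that in any Fock-type space each nearly invariant
subspace $\MM$ is generated by one function from $\MM+z\MM$, though not always by a
function from the space; this answers a question of the same authors.
Finally, we list all nearly invariant subspaces of the classical Fock space. The
proper infinite-dimensional ones correspond bijectively to half-planes, strips and
parabolas.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Invariance and near invariance in Fock-type spaces}
Let $W$ be a measurable function on $\co$ such that $W>0$ and both $W$ and $1/W$ are
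locally bounded. For $0<p<\infty$ the {\it Fock-type space} $\fw$ consists of the
entire functions $F$ with
\[
\|F\|^p=\int_\co |F|^p\,W\,dm_2<\infty ,
\]
where $m_2$ is area measure. For $W(z)=\exp(-|z|^\alpha)$ we denote this space by
$\FF_\alpha^p$.

A closed subspace $\MM\subset\fw$ is {\it backward shift invariant} if
$L\MM\subset\MM$, where $Lf=(f-f(0))/z$. It is {\it nearly invariant} if $f/z\in\MM$
for all $f\in\MM$ with $f(0)=0$. As in \cite{abbh}, we always require in addition
that a nearly invariant subspace have {\it no common zeros}. Then a zero at any other
point may be divided out as well (see \cite[Section 1.1]{abbh} and
\cite[Proposition 7.1]{bar}).

Let $\pp$ be the set of all polynomials and $\pp_n$ the set of those of degree at most
$n$. If $\pp\subset\fw$, each $\pp_n$ has both invariance properties. Other nearly
invariant subspaces come from entire functions $G$ with simple zeros such that
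$G/(z-\lambda)\in\fw$ whenever $G(\lambda)=0$. We put
\[
\MM_G=\overline{\rm Span}\,\Big\{\frac{G(z)}{z-\lambda}:\ G(\lambda)=0\Big\}
\]
and call $G$ a {\it generator} of $\MM_G$.

\subsection{Earlier results}
For radial $W$ and $p=2$ the operator $L$ is a weighted shift, and a theorem of
Yakubovich \cite{ya} shows that the $\pp_n$ are its only nontrivial invariant
subspaces. In particular $L$ is {\it unicellular}: its invariant subspaces form a
chain. Aleman, Baranov, Belov and Hedenmalm \cite[Theorems 1.1 and 1.2]{abbh} reached
the same conclusion for spaces with dense polynomials in two cases: when $p\ge1$ and
all functions in $\fw$ have finite order, and when $p>1$ and $W$ is radial.

For nearly invariant subspaces the model result is the Ordering Theorem of de Branges
\cite{br}; see \cite{abb,mal} for extensions. By \cite[Theorem 1.3]{abbh}, the nearly
invariant subspaces of $\fw$ form a chain if all functions in $\fw$ have zero
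exponential type. For $\FF_\alpha^p$ with $\alpha\ge1$ this fails, and \cite{abbh}
contains several families of infinite-dimensional examples, but no classification.
It is asked there whether every nearly invariant subspace of $\FF^p_\alpha$ equals
$\MM_G$ for some $G\in\FF_\alpha^p$.

\subsection{Main results}
Our first theorem shows that neither the growth, nor the symmetry, nor the value of $p$
matters for the backward shift.

\begin{theorem}\label{main}
Let $0<p<\infty$ and $\pp\subset\fw$. Then a nonzero backward shift invariant
subspace of $\fw$ either equals some $\pp_n$ or contains $\pp$. Consequently, the
$\pp_n$ are the only nontrivial backward shift invariant subspaces if and only if
$\pp$ is dense in $\fw$.
\end{theorem}

Finite order is needed in \cite{abbh} for a Liouville theorem in which the exceptional
set is small in area. We measure the exceptional set by analytic capacity instead, and
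then no growth condition is required.

In the remaining results $1\le p<\infty$. The next one sharpens the ordering theorem
of \cite{abbh}: two incomparable subspaces force exponential growth on {\it all} large
circles.

\begin{theorem}\label{order}
Let $\MM_1,\MM_2$ be nearly invariant subspaces of $\fw$, and let
$F_1\in\MM_1\setminus\MM_2$ and $F_2\in\MM_2\setminus\MM_1$. Then there is $c>0$ such
that $\max_{|z|=r}(|F_1(z)|+|F_2(z)|)\ge e^{cr}$ for all large $r$.
\end{theorem}

\begin{corollary}\label{rad}
If $W$ is radial and $\pp\subset\fw$, the following are equivalent:
\begin{itemize}
\item[(a)] every proper nearly invariant subspace of $\fw$ is some $\pp_n$;
\item[(b)] the nearly invariant subspaces of $\fw$ form a chain;
\item[(c)] $e^{az}\notin\fw$ for all $a\ne0$.
\end{itemize}
\end{corollary}

Condition (c) allows functions of infinite order. For instance, take $f$ of infinite
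order and lower order zero, and let $W(z)=(1+|z|)^{-3}(1+\max_{|\zeta|=|z|}|f(\zeta)|)^{-p}$.

We come to the question about generators.

\begin{theorem}\label{gen}
Let $\MM$ be a nearly invariant subspace of an arbitrary space $\fw$.
\begin{itemize}
\item[(i)] There is $G\in\MM+z\MM$ with simple zeros such that $\MM=\MM_G$.
\item[(ii)] $\MM$ has a generator in $\fw$ if and only if $\{f\in\MM:\ zf\in\fw\}$ is
dense in $\MM$.
\end{itemize}
\end{theorem}

Thus one generator always suffices. The condition in (ii) can fail in
$\FF_\alpha^p$ for every integer $\alpha\ge5$ (Example \ref{five}). So the question of
\cite{abbh}, read literally, has a negative answer, and (i) is its corrected form.

Our last result concerns the classical Fock space. We normalize the weight as
$W(z)=e^{-p|z|^2/2}$ and write $\FF^p$ for the space, which is $\FF_2^p$ up to a
dilation. Let $\VV$ consist of the following functions and their compositions with
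rigid motions of the plane:
\begin{itemize}
\item $v(z)={\rm dist}(z,K)^2$, where $K$ is $\co$, a closed half-plane, or a closed
strip of positive width;
\item $v(z)=4(s-a)_+^2\big(t^2+\frac a3(2s+a)\big)$, where $a>0$ and $z=(s+it)^2$,
$s\ge0$.
\end{itemize}
The zero set of the last function is the parabolic region
$\{x+iy:\ x\le a^2-y^2/(4a^2)\}$.

\begin{theorem}\label{fock}
The finite-dimensional nearly invariant subspaces of $\FF^p$ are the spaces
$e^{az^2+bz}\pp_n$ with $|a|<1/2$, $b\in\co$, $n\ge0$. The infinite-dimensional ones
are the spaces
\[
\MM(v)=\big\{F\in\FF^p:\ \sup_{z\in\co}|F(z)|\,e^{v(z)-|z|^2/2}<\infty\big\},
\qquad v\in\VV,
\]
and these are pairwise distinct. Each of the listed subspaces has a generator in
$\FF^p$.
\end{theorem}

Subspaces attached to strips and half-planes appear in \cite[Section 5]{abbh}, while
the parabolic ones do not. To show that the list is complete, we associate with each
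subspace a global solution of the obstacle problem and apply Sakai's classification
\cite{sak} of such solutions.

The following point is not settled here.

\medskip\noindent
{\bf Problem.} {\it Let $\alpha\ge1$, $\alpha\ne2$. Can the condition in Theorem
\ref{gen}\,(ii) fail for an infinite-dimensional nearly invariant subspace of
$\FF_\alpha^p$?}
\medskip

The notation $A\lesssim B$ means that $A\le CB$ with a constant $C$. The open disc with
center $w$ and radius $R$ is $D(w,R)$, and $\langle h\rangle_R$ is the area mean of $h$
over $D(0,R)$. Integrals without further indication are over $\co$ with respect to
$m_2$.

\section{Cauchy transforms, analytic capacity and proof of Theorem \ref{main}}

For $h\in C^\infty(\co)$ with $h/(1+|z|)\in L^1(\co)$ put
\[
\Ca_h(z)=\int\frac{h(\zeta)}{z-\zeta}\,dm_2(\zeta).
\]
This function is smooth and $\db\Ca_h=\pi h$. Fubini's theorem gives
\begin{gather}
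\langle|\Ca_h|\rangle_R\lesssim\int\frac{|h(\zeta)|}{R+|\zeta|}\,dm_2(\zeta)\to0,
\qquad R\to\infty, \label{mean}\\
\int_{|z|>1}\frac{|\Ca_h(z)|}{|z|^2}\,dm_2(z)\lesssim\|h\|_{L^1}. \label{tail}
\end{gather}

The analytic capacity $\gamma(E)$ of a compact set $E$ is the supremum of
$|f'(\infty)|$ over the functions $f$ analytic off $E$ with $|f|\le1$. For other sets
one takes the supremum over compact subsets. It is classical that
$\gamma(E)\ge\frac14{\rm diam}\,E$ for a continuum $E$, and that $\gamma(E)$ is at
least a quarter of the length of $E$ for a Borel subset of a line
\cite[Chapter 1]{tbook}. We also need the following deep result of Tolsa.

\begin{theorem}\label{tolsa}
There is an absolute constant $C$ such that
$\gamma(E_1\cup E_2)\le C(\gamma(E_1)+\gamma(E_2))$ for Borel sets $E_1,E_2$, and
\[
\gamma(\{|\Ca_h|>t\})\le C\|h\|_{L^1}/t,\qquad h\in C^\infty\cap L^1,\quad t>0.
\]
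\end{theorem}

The first assertion is proved in \cite{t03}. The second combines the weak type
inequality for the capacity $\gamma_+$ \cite[Proposition 4.16]{tbook} with the
comparability of $\gamma$ and $\gamma_+$ \cite{t03}. Both are stated in
\cite[Theorem 2.1]{cy}. The compact support assumed there is irrelevant, since the
Cauchy transforms of the truncations of $h$ converge locally uniformly. Tolsa's
results were applied to mean polynomial approximation on bounded sets by Brennan
\cite{bre} and by Aleman, Richter and Sundberg \cite{ars}. We use them in a similar
spirit at infinity.

Call a Borel set $E$ {\it thin} if $\gamma(E\cap D(0,R))=o(R)$ as $R\to\infty$. Sets of
finite analytic capacity are thin, and so are finite unions of thin sets.

\begin{lemma}\label{thin}
{\rm (i)} If $h\in C^\infty\cap L^1$ and $\delta>0$, then
$|z\Ca_h(z)-\int h|\le\delta$ outside a thin set.

{\rm (ii)} An entire function which is bounded outside a thin set is constant.
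\end{lemma}

\begin{proof}
(i) Given $\varepsilon>0$, write $h=h_0+h_1$ with $h_0\in C_c^\infty$,
$\int h_0=\int h$ and $\|h_1\|_{L^1}<\varepsilon$. We have
$|z\Ca_{h_0}(z)-\int h|<\delta/2$ outside a fixed disc. The part of the exceptional set
lying in $D(0,R)$ is covered by this disc and by $\{|\Ca_{h_1}|>\delta/(2R)\}$. Its
capacity is therefore at most $O(1)+2C^2\varepsilon R/\delta$, and $\varepsilon$ is
arbitrary.

(ii) If $f$ is not constant and $M>0$, the open set $\{|f|>M\}$ has an unbounded
component by the maximum principle. For every large $R$ this component contains an arc
in $D(0,R)$ of diameter at least $R/2$. Hence it is not thin.
\end{proof}

A set of zero area need not be thin, so we need identities which hold at every point.
For this reason we represent functionals by smooth densities.

\begin{lemma}\label{smooth}
Let $X$ be a normed space of entire functions whose unit ball is locally uniformly
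bounded. Let $\nu$ be a locally finite complex measure with $X\subset L^1(|\nu|)$. Then
there is $g\in C^\infty(\co)$ such that $Fg\in L^1$ and $\int Fg=\int F\,d\nu$ for all
$F\in X$.
\end{lemma}

\begin{proof}
Let $\nu_k$ be the restriction of $\nu$ to $\{k\le|z|<k+1\}$, $k\ge0$. By
equicontinuity there are $\delta_k\in(0,1)$ such that
$|F(z)-F(w)|\,\|\nu_k\|\le2^{-k}\|F\|_X$ for $|z|\le k+1$, $|z-w|\le\delta_k$. Let
$\eta_k$ be a smooth radial probability density supported in $D(0,\delta_k)$, and let
$g=\sum_k\nu_k*\eta_k$. The sum is locally finite, and
\[
\sum_k\int|F|\,(|\nu_k|*\eta_k)\le\int|F|\,d|\nu|+2\|F\|_X .
\]
By the mean value property, $\int F\,(\nu_k*\eta_k)=\int F\,d\nu_k$.
\end{proof}

Theorem \ref{main} follows from a pointwise statement in which no weight appears.

\begin{proposition}\label{point}
Let $f$ be a transcendental entire function, $n\ge0$ and $\varepsilon>0$. Then there is
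a finite linear combination $h$ of $Lf,L^2f,\dots$ such that
\[
|h(z)-z^n|\le\varepsilon\big(|f(z)|+(1+|z|)^{n+1}\big),\qquad z\in\co .
\]
\end{proposition}

\begin{proof}
Put $\omega=|f|+(1+|z|)^{n+1}$. The functions $z^n/\omega$ and $(L^kf)/\omega$,
$k\ge1$, belong to $C_0(\co)$. If the claim fails, the Hahn--Banach theorem gives a
measure $\nu$ with $\int\omega\,d|\nu|<\infty$ which annihilates all $L^kf$, $k\ge1$,
but not $z^n$. Apply Lemma \ref{smooth} to the space of entire functions $F$ with finite
norm $\sup|F|/\omega$. We obtain a smooth $g$ such that $fg$ and $z^jg$, $j\le n+1$, are
integrable, $\int(L^kf)g=0$ for $k\ge1$, and $\int z^ng\ne0$.

We begin as in \cite{abbh}. The function
\[
z\mapsto\int\frac{f(\zeta)-f(z)}{\zeta-z}\,g(\zeta)\,dm_2(\zeta)
\]
is entire, because the quotient is $O(1+|f(\zeta)|)$ locally uniformly in $z$. Its
Taylor coefficients at $0$ are $\int(L^{k+1}f)g=0$. Hence $f\Ca_g=\Ca_{fg}$ everywhere.

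Let $m\le n$ be the least index with $\int\zeta^mg\ne0$, and normalize this moment to be
$1$. Integrating $(z^{m+1}-\zeta^{m+1})/(z-\zeta)$ against $g$, we get
$z^{m+1}\Ca_g=1+\Ca_{\zeta^{m+1}g}$. Thus
\[
f(z)\big(1+\Ca_{\zeta^{m+1}g}(z)\big)=z^{m+1}\Ca_{fg}(z),\qquad z\in\co .
\]
By Theorem \ref{tolsa}, both Cauchy transforms here have modulus at most $1/2$ outside
a set of finite analytic capacity. Off this set $|f(z)|\le|z|^{m+1}$. So $L^{m+1}f$ is
bounded outside a thin set, and it is constant by Lemma \ref{thin}. Then $f$ is a
polynomial, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\MM\ne\{0\}$ be backward shift invariant. If $\MM$ contains a polynomial of degree
$d$, it contains $\pp_d$. This settles the case $\MM\subset\pp$. Otherwise $\MM$
contains a transcendental function $f$. Since $|f|+(1+|z|)^{n+1}\in L^p(W\,dm_2)$,
Proposition \ref{point} shows that $z^n\in\MM$ for every $n$. For the last assertion,
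note that the closure of $\pp$ is itself backward shift invariant.
\end{proof}

\section{The Ordering Theorem and proof of Corollary \ref{rad}}

From now on $1\le p<\infty$. By the Hahn--Banach theorem and Lemma \ref{smooth}, every
bounded functional on $\fw$ has the form $F\mapsto\int Fg$, where $g$ is smooth and
$Fg\in L^1$ for all $F\in\fw$. We write $g\perp\MM$ if such a functional vanishes on
$\MM$.

\begin{lemma}\label{phi}
Let $\MM$ be nearly invariant and $g\perp\MM$. Then there is $\Phi\in C^\infty(\co)$
with $\db\Phi=\pi g$ and $F\Phi=\Ca_{Fg}$ for all $F\in\MM$. For every $H\in\fw$ the
function $H\Phi-\Ca_{Hg}$ is entire.
\end{lemma}

\begin{proof}
For $F,G\in\MM$ and $z\in\co$ the function
$\zeta\mapsto(G(z)F(\zeta)-F(z)G(\zeta))/(z-\zeta)$ lies in $\MM$. Hence
$G\Ca_{Fg}=F\Ca_{Gg}$. As $\MM$ has no common zeros, the quotients $\Ca_{Fg}/F$ define
one smooth function $\Phi$ on $\co$. The other assertions follow by applying $\db$.
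\end{proof}

As in \cite{br,abbh}, we produce two entire functions which are seldom large at the
same point. We then use Carleman's method, which also underlies the theorem of Heins
\cite{heins} applied in those works. We need it in Tsuji's form
\cite[Theorem III.68]{tsuji}. Let $S$ be a nonconstant entire function,
$M(r,S)=\max_{|z|=r}|S(z)|$, and let $\Omega$ be a component of $\{|S|>1\}$. Let
$\theta(t)$ be the angular measure of $\Omega\cap\{|z|=t\}$, with the convention that
$\theta(t)=\infty$ if the whole circle lies in $\Omega$. Then, for a fixed large $r_0$,
\begin{equation}\label{tsu}
\log\log M(r,S)\ge\pi\int_{r_0}^{r/2}\frac{dt}{t\,\theta(t)}-O(1),\qquad r\to\infty .
\end{equation}

\begin{proof}[Proof of Theorem \ref{order}]
For $\{j,k\}=\{1,2\}$ choose $g_j\perp\MM_j$ with $\int F_kg_j=1$, and let $\Phi_j$ be
given by Lemma \ref{phi}. The functions $S_j=F_k\Phi_j-\Ca_{F_kg_j}$ are entire, and
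\begin{equation}\label{prod}
(S_1+\Ca_{F_2g_1})(S_2+\Ca_{F_1g_2})=F_1F_2\Phi_1\Phi_2=\Ca_{F_1g_1}\Ca_{F_2g_2}.
\end{equation}

\noindent{\bf Step 1:} {\it $S_1$ and $S_2$ are not constant.}
Multiply \eqref{prod} by $z^2$ and apply Lemma \ref{thin}\,(i) with $\delta=1/4$ to the
four Cauchy transforms. We find that $\min_j|zS_j+1|\le1/2$ outside a thin set. If $S_1$
is constant, then $|zS_1+1|\ge1$ for large $|z|$, and so $|zS_2+1|\le1/2$ outside a
thin set. Then $zS_2+1$ is a constant of modulus at most $1/2$, which is false at $z=0$.
The same argument applies to $S_2$.

\medskip\noindent{\bf Step 2:} {\it A lower bound.}
Take components $\Omega_j$ of $\{|S_j|>1\}$ and define $\theta_j$ as above. Let
$\epsilon(t)$ be the angular measure of $\Omega_1\cap\Omega_2\cap\{|z|=t\}$. By
\eqref{prod}, $\min_j|S_j|$ is at most the sum of the moduli of the four Cauchy
transforms. So \eqref{tail} gives $\int_1^\infty\epsilon(t)\,dt/t<\infty$. Moreover, for
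large $t$,
\[
\frac{\pi}{\theta_1(t)}+\frac{\pi}{\theta_2(t)}\ge2-\epsilon(t).
\]
Indeed, if both $\theta_j$ are finite, then $\theta_1+\theta_2\le2\pi+\epsilon$, and the
left side is at least $4\pi/(2\pi+\epsilon)$. If exactly one is finite, it equals
$\epsilon$. If neither is, then $\epsilon=2\pi$. Now \eqref{tsu} yields
\begin{equation}\label{low}
\log M(r,S_1)\cdot\log M(r,S_2)\gtrsim r^2\qquad\text{for all large } r.
\end{equation}

\noindent{\bf Step 3:} {\it An upper bound.}
Put $\kappa(r)=\max_{|z|=r}(|F_1|+|F_2|)$. The identity
$F_jS_j=F_k\Ca_{F_jg_j}-F_j\Ca_{F_kg_j}$, the submean inequality and \eqref{mean} give
$M(r,F_jS_j)\lesssim\kappa(2r)$. In terms of the Nevanlinna characteristic,
\[
\log M(r,S_j)\le3T(2r,S_j)\le3T(2r,F_jS_j)+3T(2r,F_j)+O(1)\le6\log^+\kappa(4r)+O(1).
\]
Together with \eqref{low}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rad}]
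Clearly (a) implies (b). If (b) holds, a nearly invariant subspace is comparable with
every $\pp_n$, so it equals some $\pp_n$ or contains $\pp$. This gives (a), since $\pp$
is dense in a radial space \cite[Proposition 3.1]{abbh}.

If (c) fails, then $e^{az}\pp_0$ and $\pp_0$ are incomparable. Finally, suppose that
(b) fails, and take $F_1,F_2,c$ as in Theorem \ref{order}. The Poisson estimate
$M(r/2,F_j)^p\lesssim\int_0^{2\pi}|F_j(re^{it})|^p\,dt$ shows that
$M(|z|/2,F_j)\in L^p(W\,dm_2)$. Hence $e^{cz/2}\in\fw$.
\end{proof}

\section{Generating functions and proof of Theorem \ref{gen}}

We show that a generic function is a generator. Two elementary facts will be used.

First, let $G\in\MM+z\MM$ and $G(\lambda)=0$. Writing $G=F_1+(z-\lambda)F_2$ with
$F_j\in\MM$, we see that $G/(z-\lambda)\in\MM$. Thus $\MM_G\subset\MM$.

Second, if entire functions $A$ and $B$ have no common multiple zero, then $A+tB$ has
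only simple zeros for all but countably many $t\in\co$. This is obvious when $A$ and $B$
are linearly dependent. Otherwise a multiple zero of $A+tB$ is one of the countably many
zeros of $A'B-AB'$, and each of these can serve for at most one $t$.

The next lemma is the main step. The averaging in its proof is borrowed from the
classical proof that a meromorphic function has few deficient values.

\begin{lemma}\label{pencil}
Let $A\in\MM+z\MM$ have only simple zeros, $A(0)\ne0$, and let $f\in\MM$. Then
$f\in\MM_{A+tzf}$ for almost every $t\in D(0,1)$.
\end{lemma}

\begin{proof}
Put $B=zf$. For almost every $z$ we have
\[
\int_{D(0,1)}\frac{|B(z)|}{|A(z)+tB(z)|}\,dm_2(t)\le2\pi .
\]
By Fubini's theorem and Fatou's lemma, for almost every $t\in D(0,1)$ the function
$G=A+tB$ has only simple zeros and satisfies
\begin{equation}\label{fat}
\liminf_{R\to\infty}\,\langle|B/G|\rangle_R<\infty .
\end{equation}
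Fix such a $t$, and let $g\perp\MM_G$. Since $Bg/(1+|z|)$ and $Gg/(1+|z|)$ are
integrable, we may define
\[
S=\Ca_{Bg}-\frac BG\,\Ca_{Gg}.
\]
Off the zeros of $G$ we have $\db S=0$. At these zeros the smooth function $\Ca_{Gg}$
vanishes, because $g\perp\MM_G$. Hence $S$ is locally bounded, and so it is entire. As
$B(0)=0\ne G(0)$, we have $S(0)=-\int fg$. By subharmonicity and the Cauchy--Schwarz
inequality,
\[
|S(0)|^{1/2}\le\langle|S|^{1/2}\rangle_R\le\langle|\Ca_{Bg}|\rangle_R^{1/2}
+\langle|B/G|\rangle_R^{1/2}\,\langle|\Ca_{Gg}|\rangle_R^{1/2}.
\]
By \eqref{mean} and \eqref{fat}, the lower limit of the right side is $0$. Thus
$\int fg=0$ for all $g\perp\MM_G$, that is, $f\in\MM_G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
The condition in (ii) is necessary, since $zG/(z-\lambda)\in\fw$ whenever $G\in\fw$ and
$G(\lambda)=0$. (This remains so if generators with multiple zeros are admitted.)

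For the other assertions let $Y$ be one of the following spaces: $\MM+z\MM$, with the
norm of $G/(1+|z|)$ in $L^p(W\,dm_2)$; or $(\MM+z\MM)\cap\fw$, with the norm of $\fw$.
Fix $E\in\MM$ with $E(0)=1$. An entire function $G$ lies in $\MM+z\MM$ exactly when
$(G-G(0)E)/z\in\MM$, and therefore $Y$ is complete in both cases. Put
$\DD=\{f\in\MM:\ zf\in Y\}$. In the first case $\DD=\MM$, and in the second $\DD$ is the
set in (ii). It suffices to find $G\in Y$ with simple zeros such that $\DD\subset\MM_G$.

Let $Y_0$ be the set of $G\in Y$ with only simple zeros and with $G(0)\ne0$. It is a
$G_\delta$ set, since the condition $|G|+|G'|>0$ on a closed disc is open. It is also
dense. Indeed, for a nonzero $A\in Y$, Baire's theorem gives $B\in\MM$ which vanishes
neither at $0$ nor at any zero of $A$. Then $A+tB\in Y_0$ for all but countably many
$t$. In particular, $Y_0$ is a nonempty Baire space.

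For $f\in\DD$ and $k\ge1$ consider
\[
O(f,k)=\{G\in Y_0:\ {\rm dist}(f,\MM_G)<1/k\}.
\]
This set is dense in $Y_0$ by Lemma \ref{pencil}. To see that it is open in $Y_0$, let
$G_n\to G$ in $Y_0$ and $G(\lambda)=0$. By Hurwitz's theorem $G_n$ has zeros
$\lambda_n\to\lambda$. Then $G_n/(z-\lambda_n)\to G/(z-\lambda)$ in $\fw$: this is
immediate off $D(\lambda,1)$, and follows from the maximum principle on this disc. So
every element of $\MM_G$ is a limit of elements of $\MM_{G_n}$.

Now let $(f_j)$ be a dense sequence in $\DD$. The intersection of all sets $O(f_j,k)$ is
nonempty, and any $G$ in it satisfies $\DD\subset\MM_G$.
\end{proof}

\begin{example}\label{five}
Let $\alpha\ge5$ be an integer. For large $r$ the integral
$\int_0^{2\pi}e^{-r^\alpha(1-\cos\alpha\theta)}d\theta$ is comparable to
$r^{-\alpha/2}$. Hence $z^ke^{z^\alpha/p}\in\FF_\alpha^p$ if and only if
$kp<\alpha/2-2$. Let $n\ge0$ be the largest such integer $k$. The subspace
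$e^{z^\alpha/p}\pp_n$ is nearly invariant and violates the condition in Theorem
\ref{gen}\,(ii). So it has no generator in $\FF_\alpha^p$.
\end{example}

\section{Nearly invariant subspaces of the classical Fock space}

\subsection{Preliminaries}
Put $\phi(z)=|z|^2/2$ and $1/p+1/q=1$. The following facts can be found in
\cite[Chapter 2]{zhu}. For entire $F$,
\[
|F(z)|^pe^{-p\phi(z)}\lesssim\int_{D(z,1)}|F|^pe^{-p\phi}.
\]
So $F\in\FF^p$ satisfies $|F|\le C_0\|F\|e^\phi$, and the $L^p$ norms of $Fe^{-\phi}$ on
horizontal lines are uniformly bounded. The space $\FF^1$ embeds continuously in
$\FF^p$. Every bounded functional on $\FF^p$ has a density $g=\bar he^{-2\phi}$, where
$h$ is entire and $he^{-\phi}\in L^q(\co)$. In this section we always use this density.
Then $\psi=|g|e^\phi$ is bounded, belongs to $L^q(\co)$, and has uniformly bounded $L^q$
norms on horizontal lines.

We use H\"ormander's theorem \cite[Theorem 4.4.2]{hor} in the following form. If $s$ is
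subharmonic and locally bounded in $\co$, $f\in C_c^\infty$ and $w\in\co$, then there is
a smooth $b$ with
\begin{equation}\label{hor}
\db b=f,\qquad\int\frac{|b|^2e^{-2s}}{(1+|z-w|^2)^2}\le\int|f|^2e^{-2s}.
\end{equation}
We fix $\chi\in C_c^\infty(D(0,2))$ with $\chi=1$ on $D(0,1)$, and put
$\chi_R(z)=\chi(z/R)$.

By a {\it global solution} of the obstacle problem we mean a function $v\in C^1(\co)$
such that $v\ge0$ and $\Delta v=2\cdot{\bf 1}_{\{v>0\}}$ in the sense of distributions.
The next theorem is due to Sakai \cite{sak}. For the present formulation, and for the
extension to all dimensions, see \cite[Section 1]{efw}.

\begin{theorem}\label{sakai}
The zero set of a global solution $v\not\equiv0$ is convex. If it has interior points,
it is a half-plane, a strip, or a convex region bounded by an ellipse or a parabola.
\end{theorem}

Every $v\in\VV$ is a global solution, and is nonincreasing in some direction. This is
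clear for the squared distances. The parabolic function vanishes to second order on
$\{s=a\}$, and for $s>a$ it equals
\[
y^2+\tfrac83a\,\rea z^{3/2}-4a^2x+\tfrac43a^4,\qquad z=x+iy.
\]
So in this region $\Delta v=2$ and $\partial_xv=4a(s-a)>0$.

The difference of two global solutions with the same zero set is harmonic in $\co$.
Hence they coincide if this set has interior points. By Theorem \ref{sakai},
\begin{equation}\label{V}
\VV=\{\text{global solutions whose zero set has infinite area}\}.
\end{equation}

\subsection{The subspaces $\MM(v)$}
Fix $v\in\VV$, and put $K=\{v=0\}$ and $U=\phi-v$. Then $\Delta U=2\cdot{\bf 1}_K$. Let
\[
\DD(v)=\{H\text{ entire}:\ |H|\lesssim(1+|z|)^{-5}e^U\}.
\]
Note that $\DD(v)\subset\MM(v)$ and $z\DD(v)\subset\FF^p$.

\begin{lemma}\label{peak}
Let $N>0$. For each $w\in\co$ there is an entire function $H$ with
\[
|H(w)|\gtrsim\frac{e^{U(w)}}{(1+|w|)^{N}},\qquad
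|H(z)|\lesssim\frac{(1+|z-w|)^3e^{U(z)}}{(1+|z|)^{N}},\quad z\in\co,
\]
where the constants do not depend on $z$ and $w$.
\end{lemma}

\begin{proof}
Take a compact set $K_0\subset K$ of area $\pi N$ and let
$V(z)=U(z)-\frac1\pi\int_{K_0}\log|z-\zeta|\,dm_2(\zeta)$. Then $0\le\Delta V\le2$ and
$V=U-N\log(1+|z|)+O(1)$. By the Riesz decomposition, on each disc $D(w,2)$ we have
$V=\rea h_w+O(1)$ with $h_w$ analytic, uniformly in $w$. Solve
$\db b=e^{h_w}\db\chi(z-w)/(z-w)$ by \eqref{hor} with $s=V$. The function
$H=\chi(z-w)e^{h_w}-(z-w)b$ is entire, $H(w)=e^{h_w(w)}$, and
$\int|H|^2e^{-2V}(1+|z-w|)^{-6}\lesssim1$. The submean inequality for $|He^{-h_z}|^2$ on
$D(z,1)$ gives the pointwise bound.
\end{proof}

\begin{proposition}\label{model}
The spaces $\MM(v)$, $v\in\VV$, are closed, nearly invariant, infinite-dimensional and
pairwise distinct.
\end{proposition}

\begin{proof}
For $F\in\MM(v)$ the function $|F|e^{-U}$ is bounded, is subharmonic off $K$, and is at
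most $C_0\|F\|$ on $K$. By the Phragm\'en--Lindel\"of principle (compare
\cite[Section 5.2]{abbh}),
\begin{equation}\label{pl}
|F|\le C_0\|F\|e^U\quad\text{in }\co .
\end{equation}
Hence $\MM(v)$ is closed. It is clearly stable under division. Lemma \ref{peak} with
$N=8$ shows that already $\DD(v)$ has no common zeros. With $N=8+n$ it gives $H\ne0$
such that $H\pp_n\subset\DD(v)$, so the dimension is infinite.

Suppose that $\MM(v)=\MM(\tilde v)$. The functions of Lemma \ref{peak} with $N=8$ have
norm $O((1+|w|)^3)$. Applying \eqref{pl} for each of $v,\tilde v$ to the functions built
from the other, we get $|v-\tilde v|\lesssim\log(2+|z|)$. On $\{v>\tilde v\}$ we have
$\Delta v=2\ge\Delta\tilde v$, so $(v-\tilde v)_+$ is subharmonic. It vanishes on $K$,
which contains a ray. By the Phragm\'en--Lindel\"of principle in the slit plane,
$v\le\tilde v$. By symmetry, $v=\tilde v$.
\end{proof}

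\begin{proposition}\label{dense}
$\DD(v)$ is dense in $\MM(v)$.
\end{proposition}

\begin{proof}
After a rotation we may assume that $v(z-t)\ge v(z)$ for $t\ge0$. By Lemma \ref{peak}
there is $H$ with $H(0)=1$ and $H\pp_4\subset\DD(v)$. The closure of $\DD(v)$ is nearly
invariant: if $F_n\in\DD(v)$, $F_n\to F$ and $F(0)=0$, then $(F_n-F_n(0)H)/z\to F/z$.
Let $g$ annihilate this closure, and let $\Phi$ be given by Lemma \ref{phi}.

For $t\ge0$ put $H_t(z)=H(z-t)e^{tz-t^2/2}$. Then
\[
|H_t(z)|e^{-\phi(z)}=|H(z-t)|e^{-\phi(z-t)}\lesssim(1+|z-t|)^{-5}e^{-v(z)}
\]
uniformly in $t$. Thus $H_t\in\DD(v)$, and
\[
e^{\phi(t)}|\Phi(t)|=|\Ca_{H_tg}(t)|\lesssim
\int\frac{\psi(t+\zeta)}{|\zeta|(1+|\zeta|)^5}\,dm_2(\zeta).
\]
By Minkowski's inequality, $e^\phi\Phi\in L^q(0,\infty)$. Consequently,
\begin{equation}\label{ray}
F\Phi\in L^1(0,\infty),\qquad F\in\FF^p .
\end{equation}

Let $F\in\MM(v)$ and $c=\int Fg$. We must show that $c=0$. Subtracting an element of
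$H\pp_4$, we may assume that $F=z^5F_1$ with $F_1$ entire. Then $F_1\in\DD(v)$, and
\[
F\Phi=z^5\Ca_{F_1g}=Q+\Ca_{Fg}
\]
for a polynomial $Q$. Suppose that $c\ne0$. For large $t$ we have $|tQ(t)+c|\ge|c|$. So
Lemma \ref{thin}\,(i) gives $|tF(t)\Phi(t)|\ge|c|/2$ for all $t>0$ outside a thin set. A
thin set meets $[R,2R]$ in a set of length $o(R)$, and we obtain a contradiction with
\eqref{ray}.
\end{proof}

\subsection{Proof of Theorem \ref{fock}}
Let $\MM\subset\FF^p$ be nearly invariant. If $\dim\MM=n+1$, then $\MM$ contains a
nonzero function $z^nE$ with $E$ entire, and division gives $\MM=E\pp_n$. The function
$E$ has no zeros and has order at most $2$, so it is a multiple of $e^{az^2+bz}$. Such a
function lies in $\FF^p$ exactly when $|a|<1/2$, and then $E\pp\subset\FF^p$. This
proves the first assertion. The existence of generators in $\FF^p$ for all listed
subspaces follows from Theorem \ref{gen}\,(ii) and Proposition \ref{dense}.

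In view of Proposition \ref{model}, it remains to show that an infinite-dimensional
$\MM$ equals some $\MM(v)$. Such an $\MM$ contains nonzero functions with zeros of
arbitrarily high order at the origin. By division, every order $0,1,2,\dots$ occurs. Put
\[
u(z)=\log\sup\{|F(z)|:\ F\in\MM,\ \|F\|\le1/C_0\}.
\]
This function is finite, continuous and subharmonic. We have $u\le\phi$, and
$|F|\le C_0\|F\|e^u$ for $F\in\MM$.

\medskip\noindent{\bf Step 1:} {\it Construction of $v$.}
Let $\mathcal S$ be the family of subharmonic functions $s$ in $\co$ such that
$u\le s\le\phi$ and $s=u$ outside a compact set (depending on $s$). Let $U$ be the upper
semicontinuous regularization of $\sup\mathcal S$. Then $U$ is subharmonic and
$u\le U\le\phi$. Since $\mathcal S$ is closed under taking maxima, Choquet's lemma gives
an increasing sequence $s_j\in\mathcal S$ with $s_j\to U$ almost everywhere.

Each point of the open set $\{U<\phi\}$ lies in a disc $D$ with
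$\sup_{\overline D}U<\inf_{\overline D}\phi$. The Poisson modifications of the $s_j$ in
$D$ belong to $\mathcal S$, so they lie between $s_j$ and $U$. By Harnack's theorem, $U$
is harmonic in $D$. Hence the Riesz measure of $U$ is supported on $K=\{U=\phi\}$. The
restriction of $U$ to $K$ is continuous, so $U$ is continuous by the continuity
principle \cite[Theorem 3.1.3]{ran}.

Thus $v=\phi-U$ is continuous and nonnegative, and $\Delta v=2$ on $\{v>0\}$. It follows
that $v$ is subharmonic in $\co$, and so $0\le\Delta v\le2$. Then $v\in W^{2,r}_{\rm loc}$
for all $r<\infty$. Therefore $v\in C^1$, and $\Delta v=0$ almost everywhere on
$K=\{v=0\}$. So $v$ is a global solution.

If $K$ had finite area, the means of $U$ over the circles $|z|=r$ would be $O(\log r)$.
By Jensen's formula this would bound the orders of the zeros at the origin of nonzero
functions in $\MM$. Hence $v\in\VV$ by \eqref{V}. As $u\le U$, we have
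$\MM\subset\MM(v)$. By Proposition \ref{dense}, it is enough to prove that
$\DD(v)\subset\MM$.

\medskip\noindent{\bf Step 2:} {\it If $H$ is entire and $\int|H|e^{-u}<\infty$, then
$H\in\MM$.}
We have $H\in\FF^1\subset\FF^p$. Let $g\perp\MM$, and take $\Phi$ from Lemma \ref{phi}.
For $F\in\MM$,
\[
|F\Phi|=|\Ca_{Fg}|\lesssim\|Fg\|_{L^1}+\|Fg\|_{L^\infty}\lesssim\|F\| .
\]
Hence $e^u\Phi$ is bounded, and $H\Phi\in L^1(\co)$. Since $\db(H\Phi)=\pi Hg$,
\[
\pi\int Hg=-\lim_{R\to\infty}\int H\Phi\,\db\chi_R=0 .
\]

\noindent{\bf Step 3:} {\it $\DD(v)\subset\MM$.}
We use approximation along an increasing sequence of weights, an idea which goes back to
Taylor \cite{tay}. Write
\[
\|A\|_s^2=\int|A|^2e^{-2s}(1+|z|^2)^{-2}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\int_{|z|>1}|A|\,|z|^{-4}e^{-s}\lesssim\|A\|_s .
\end{equation}

Let $H\in\DD(v)$ and $A=z^4H$. Then $\int|A\,\db\chi_R|^2e^{-2U}\lesssim R^{-2}$ for
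$R\ge1$. By dominated convergence, for each $R$ there is $s=s_{j(R)}$ such that
$\int|A\,\db\chi_R|^2e^{-2s}\lesssim R^{-2}$, with a constant independent of $R$. By
\eqref{hor} there is $b_R$ with $\db b_R=A\,\db\chi_R$ and $\|b_R\|_s\lesssim1/R$. The
function $A_R=A\chi_R-b_R$ is entire. Since $s=u$ outside a compact set,
$\|A_R\|_u<\infty$. Since $s\le\phi$, we have $\|A_R-A\|_\phi\to0$ as $R\to\infty$. In
particular, $A_R\to A$ locally uniformly.

Fix four functions in $\MM$ which vanish at the origin to orders exactly $0,1,2,3$. Let
$F_R$ be their linear combination for which $H_R=(A_R-F_R)/z^4$ is entire. The
coefficients of this combination tend to zero, because $A$ vanishes to order at least
$4$. As the four functions are $O(e^u)$, we get $\|F_R\|_\phi\le\|F_R\|_u\to0$.

By \eqref{cs} with $s=u$ and Step 2, $H_R\in\MM$. Next, $H_R-H=(A_R-A-F_R)/z^4$. By
\eqref{cs} with $s=\phi$ and the maximum principle in the unit disc, $H_R\to H$ in
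$\FF^1$, and hence in $\FF^p$. Thus $H\in\MM$, and the proof is complete. \qed

\end{document}
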